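# Convergent normal forms for integrable vector fields with a nilpotent linear part, in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gong proved that a planar analytic vector field with nilpotent linear part and a nonsingular formal first integral has a convergent normalization. We prove the corresponding theorem in every dimension and for every nonzero nilpotent linear part: if the first integrals of the linear part persist formally, then they persist analytically, and the field has a convergent normal form. Outside five Jordan types we describe all such fields explicitly. The method also extends the Stróżyna–Żołądek theorem to higher-dimensional fields tangent to the orbits of $SL_2$.

## 1. Introduction

Let $X=N+O(2)$ be a germ of holomorphic vector field at $0\in\mathbb C^n$ with nilpotent linear part $N\ne0$. Choose linear coordinates so that, on each Jordan block with coordinates $x_0,\dots,x_l$,
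$$N=\sum_{j=1}^l\sigma_jx_j\partial_{x_{j-1}},\qquad \sigma_j=\sqrt{j(l+1-j)}.$$
On the same block put $M=\sum_j\sigma_jx_{j-1}\partial_{x_j}$, and let $H=[N,M]$. Then $[H,N]=2N$ and $[H,M]=-2M$, so these fields generate a linear action of $G=SL_2(\mathbb C)$.

An *invariant* is a function killed by $N$ and $M$. The *type* of $N$ is the list of its block sizes greater than $1$. Any number of blocks of size $1$ is allowed, and their coordinates are denoted by $\lambda$. All conjugacies that we construct have the form $\mathrm{id}+O(2)$.

### Known results

- Gong [G] proved that, for $n=2$, a field with a nonsingular formal first integral is analytically conjugate to $(y+r(x))\partial_x$.
- Stróżyna and Żołądek [SZ1] removed the integrability assumption in the plane: the Takens form $(y+r(x))\partial_x+s(x)\partial_y$ can always be reached analytically. See Loray [L] for a geometric approach and Huzak [H] for planar unfoldings.
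- In higher dimension, the reduction to the multidimensional Takens form can diverge [SZ2]. Gevrey estimates are known [LS, BV].
- For $n\ge3$, the best convergence theorem I know is due to Stolovitch and Verstringe [SV]. It assumes that the Belitskii normal form is $N+fM$ with $f$ an invariant.

### New results

**Definition.** $X$ is *formally integrable* if every homogeneous polynomial $p$ with $Np=0$ is the lowest-degree term of a formal series $F$ with $XF=0$. It is *analytically integrable* if the series $F$ can be chosen convergent.

It suffices to check this on homogeneous generators of the algebra $\ker N$. For $n=2$ we have $\ker N=\mathbb C[y]$, so formal integrability is exactly Gong's hypothesis.

**Theorem A.** *Let $n$ and $N\neq0$ be arbitrary. If $X$ is formally integrable, then it is analytically integrable, and it is analytically conjugate to a field of the following form.*

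- **(a)** *Type $(2)$, with $N=y\partial_x$:* $\quad(y+r(x,\lambda))\,\partial_x$, *where* $r=O(2)$.
- **(b)** *Type $(2,2)$, with $N=y_1\partial_{x_1}+y_2\partial_{x_2}$:* $\quad a^{-1}(N-h_{x_2}\partial_{x_1}+h_{x_1}\partial_{x_2})$, *where* $h=h(x,\lambda)=O(3)$, $Ma=0$ *and* $a(0)=1$.
- **(c)** *Every other type:* $\quad N+cM$, *where* $c(0)=0$ *and* $M^3c=0$.

**Theorem B.** *Suppose the type is none of $(2),(3),(4),(5),(2,2)$. Then $X$ is formally integrable if and only if it is analytically conjugate to*
$$a^{-1}(N+fM),\qquad Ma=0,\quad a(0)=1,$$
*where $f$ is a convergent invariant with $f(0)=0$, and $f=0$ if some Jordan block has even size. In particular, if some block has even size, formal integrability is equivalent to analytic orbital linearizability.*

Let $\mathcal T$ be the module generated by $N,H,M$ over the polynomials. Call a field *tangent* if all its homogeneous parts lie in $\mathcal T$. In the plane, every field $N+O(2)$ is tangent. For types other than $(2)$ and $(2,2)$, a field is tangent exactly when it kills all polynomial invariants. Both facts are proved in Section 3.

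**Theorem C.** *Every tangent holomorphic field $X=N+O(2)$, integrable or not, is analytically conjugate to $N+cM$ with $c(0)=0$ and $M^3c=0$.*

The case $n=2$ of Theorem A is Gong's theorem, and the case $n=2$ of Theorem C gives the theorem of [SZ1] stated above. In Section 7 we show that Theorem C fails if $X$ is only *formally conjugate* to a tangent field.

Compared with [SV], the coefficient of $M$ need no longer be an invariant, and nothing is assumed about the shape of the normal form. Their fields are formally integrable when $f=0$ or when all blocks have odd size, and Section 7 gives integrable fields outside their class. I do not claim to recover their theorem in the remaining case, where some block has even size and $f\ne0$. Part (a) of Theorem A is elementary and close to Kostov's theorem [K]; it is included for completeness.

**Method.** The Newton scheme with $\mathfrak{sl}_2$ estimates follows [SV], and the choice of radii is the usual one in proofs of Bruno's theorem. Three ingredients are added:

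1. The operator $cM$ is a bounded perturbation of $N$ for an arbitrary function $c$.
2. Inside $\mathcal T$, the homological equation reduces to one scalar equation that involves $N$ and $M$ but no differentiation of the unknown along $H$. This elimination is analogous to Drinfeld–Sokolov reduction.
3. Integrability kills every obstruction modulo $\mathcal T$.

## 2. Linear estimates

Let $P_d$ and $\mathcal X_d$ be the spaces of homogeneous polynomials and vector fields of degree $d$. Give $P_d$ the Hermitian norm in which the monomials are orthogonal and $\|x^\alpha\|^2=\alpha!/d!$. On $\mathcal X_d$ put $\|Y\|^2=\sum\|Y_i\|^2$. For $p\in P_d$ and $q\in P_e$ we have the standard inequalities
$$\binom{d+e}{e}^{-1/2}\|p\|\|q\|\le\|pq\|\le\|p\|\|q\|,\qquad \|\partial_ip\|\le d\|p\|, \tag{1}$$
$$\sup_{|x|\le1}|p|\le\|p\|\le\binom{d+n-1}{d}^{1/2}\sup_{|x|\le1}|p|. \tag{2}$$
The first inequality is Bombieri's [BBEM]. For a series put $\|g\|_\rho=\sum_d\|g_d\|\rho^d$. This norm is submultiplicative.

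The operators $N$ and $M$ are adjoint on $P_d$, and $\operatorname{ad}N$ and $\operatorname{ad}M$ are adjoint on $\mathcal X_d$. The subspace $\mathcal T_d=\mathcal T\cap\mathcal X_d$ is stable under both. Give
$$\mathcal Q_d=\mathcal X_d/\mathcal T_d\cong\mathcal T_d^\perp$$
the quotient norm, and let $N,M$ act on it by brackets. Since $\mathcal T$ is a module, functions act on $\prod_d\mathcal Q_d$, and $\|bg\|_\rho\le\|b\|_\rho\|g\|_\rho$.

In any sum of finite-dimensional $\mathfrak{sl}_2$-modules,
$$\operatorname{im}N\cap\ker M=0. \tag{3}$$

**Lemma 1.** *There is an absolute constant $\delta>0$ with the following property. Let $E=\prod P_d$ or $E=\prod\mathcal Q_d$, and let $1\le k\le3$. Let*
$$L=N^k+\sum_i b_iw_i$$
*be a finite sum, where each $w_i$ is a word of length at most $k$ in $N,M$, and each $b_i$ is a power series with $b_i(0)=0$. Then every $g\in E$ has a decomposition*
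$$g=L\varphi+\kappa,\qquad M^k\kappa=0,$$
*where $\varphi$ and $\kappa$ depend linearly on $g$ and have order at least $\operatorname{ord}g$. If $\sum\|b_i\|_\rho\le\delta$, then $\|\varphi\|_\rho,\|\kappa\|_\rho\le2\|g\|_\rho$.*

*Proof.* Each homogeneous part of $E$ is an orthogonal sum of irreducible modules. Each of these has an orthonormal basis $e_0,\dots,e_l$ with
$$Ne_{j-1}=\sigma_je_j,\qquad Me_j=\sigma_je_{j-1},\qquad Ne_l=Me_0=0.$$
Define $Se_0=0$ and $Se_j=e_{j-1}/\sigma_j$. Then $\|S\|\le1$, and $1-N^kS^k$ is the orthogonal projection onto $\ker M^k$.

The numbers $\sigma_1,\dots,\sigma_l$ are at least $1$, and the ratio of two consecutive ones lies in $[2^{-1/2},2^{1/2}]$. If $w$ is a word of length at most $k$, then $wS^k$ is a weighted shift. Its weight on $e_j$, if nonzero, is a product of at most $k$ numbers $\sigma_i$ with $|i-j|\le2k$, divided by $\sigma_j\cdots\sigma_{j-k+1}$. Hence $\|wS^k\|\le2^{k^2}\le 2^9$, independently of the degree.

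Put $B=L-N^k$. Since $BS^k$ raises the order, $g'=(1+BS^k)^{-1}g$ is formally well defined. Set
$$\varphi=S^kg',\qquad\kappa=(1-N^kS^k)g'.$$
Then $L\varphi+\kappa=g$. For $\delta=2^{-10}$, the smallness assumption makes $BS^k$ an operator of norm at most $1/2$, which gives the estimates. ∎

We need two further elementary lemmas.

**Lemma 2.** *If $X$ is formally integrable and $F$ is a formal series with $XF\ne0$, then the lowest-degree term of $XF$ lies in $\operatorname{im}N$.*

*Proof.* Let $d=\operatorname{ord}XF$. If $\operatorname{ord}F<d$, then the lowest term of $F$ is killed by $N$. Subtracting a formal first integral therefore raises the order of $F$ without changing $XF$. After finitely many steps $\operatorname{ord}F\ge d$, and then $(XF)_d=NF_d$. ∎

**Lemma 3.** *Let $Z$ be a holomorphic field with $Z(0)=0$. Suppose $g=a+Z\varphi$, with all functions convergent and $g(0)=1$. Then $Z/g$ and $Z/a$ are analytically conjugate.*

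*Proof.* We may assume $\varphi(0)=0$. Let $\Psi(x)$ be the point reached from $x$ by the flow of $Z/a$ in time $\varphi(x)$. Then $\Psi=\mathrm{id}+O(2)$, and
$$D\Psi\cdot\frac Zg=\frac{a+Z\varphi}{g}\,\Big(\frac Za\circ\Psi\Big)=\frac Za\circ\Psi .\qquad∎$$

## 3. The module $\mathcal T$

We use two classical facts about linear actions of $G$; see [PV].

- *Rosenlicht's theorem.* The transcendence degree of the field of rational invariants is the codimension of a generic orbit.
- *The Hilbert–Mumford criterion.* If $Gv$ is not closed, then $\lim_{t\to0}\chi(t)v$ exists for some nontrivial one-parameter subgroup $\chi:\mathbb C^*\to G$.

Note that $\operatorname{rank}N\ge3$ exactly when the type is none of $(2),(3),(2,2)$.

**Lemma 4.**

1. *If $\operatorname{rank}N\ge3$, then $N,H,M$ are pointwise independent outside a set of codimension at least $2$.*
2. *If the type is not $(2)$ or $(2,2)$, then every polynomial field that kills all polynomial invariants lies in $\mathcal T$.*
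3. *For every type there are constants $C,\nu$ such that each $T\in\mathcal T_d$ can be written as $\alpha N+\beta H+\eta M$, with $\alpha,\beta,\eta\in P_{d-1}$ of norm at most $Cd^\nu\|T\|$.*
4. *For the types in Theorem B, a generic orbit is closed. Its stabilizer $\Gamma$ is $\{\pm1\}$ if all blocks have odd size, and is trivial otherwise.*

*Proof.* (1) Every nonzero element of $\mathfrak{sl}_2$ is conjugate to a multiple of $H$ or of $N$. So the dependence locus is $G\cdot\{H=0\}\cup G\cdot\{N=0\}$. The subspace $\{H=0\}$ has codimension at least $4$ and is stable under a maximal torus, so sweeping it by $G$ adds at most $2$ dimensions. The subspace $\{N=0\}$ has codimension at least $3$ and is stable under a Borel subgroup, so sweeping it adds at most $1$ dimension.

(2) First let $\operatorname{rank}N\ge3$. Since $G$ is connected and has no nontrivial characters, every rational invariant is a quotient of polynomial invariants. By Rosenlicht's theorem, the differentials of the polynomial invariants have generic rank $n-3$. A field that kills them therefore equals $\alpha N+\beta H+\eta M$, with regular coefficients, wherever $N,H,M$ are independent. By (1), the coefficients extend to polynomials.

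In type $(3)$, choose linear coordinates $\xi$ on the nontrivial block in which the invariant $\Delta=x_1^2-2x_0x_2$ equals $\xi\cdot\xi$. Then $N,H,M$ span the fields $\xi\times v$ with $v\in\mathbb C^3$. If $T$ kills $\lambda$ and $\Delta$ and is homogeneous of degree $j$ in $\xi$, then
$$\xi\times\operatorname{curl}T=\nabla(\xi\cdot T)-(j+1)T=-(j+1)T. \tag{4}$$
Hence $T\in\mathcal T$.

(3) If $\operatorname{rank}N\ge3$ or the type is $(2,2)$, the matrix with columns $N,H,M$ has a nonzero $3\times3$ minor $D$. Cramer's rule gives $\|D\alpha\|,\|D\beta\|,\|D\eta\|\le C\|T\|$, and Bombieri's inequality gives the claim.

In the two remaining types, split $T$ into at most $d$ orthogonal pieces according to their degree $j$ in the variables other than $\lambda$. Each piece lies in $\mathcal T$, so we may treat the pieces separately. In type $(3)$, use (4) and (1).

In type $(2)$ with $j=1$, the coefficients $\alpha,\beta,\eta$ are first derivatives of the components of $T$. For $j\ge2$, use
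$$j(j-1)T=x^2T_{xx}+2xyT_{xy}+y^2T_{yy}$$
and the fact that all quadratic fields in $(x,y)$ lie in $\mathcal T$. Indeed, $x^2\partial_x=yM-xH$ and $y^2\partial_y=yH+xN$, and the other four monomial fields are multiples of $N$ or $M$. This also shows that every planar field $N+O(2)$ is tangent.

(4) By the Hilbert–Mumford criterion, a non-closed orbit meets the sum of the nonnegative weight spaces. This subspace is Borel-stable and has codimension at least $2$, so a generic orbit misses it.

A point fixed by $\pm u$, with $u\neq1$ unipotent, lies in $G\cdot\{N=0\}$ and is not generic. Every other noncentral element is conjugate to $\operatorname{diag}(t,t^{-1})$ with $t\ne\pm1$. The fixed spaces of these diagonal elements are sums of weight spaces, so there are finitely many of them. Such a space contains none of the weights $\pm1,\pm2$, and no two consecutive weights of a block.

Thus every block of size greater than $1$ contributes at least $2$ to its codimension, and a block of size at least $6$ contributes at least $3$. For the types considered, the codimension is at least $3$, and the sweep by $G$ is not dense. So the generic stabilizer is central. Finally, $-1$ acts on a block of size $l+1$ by $(-1)^l$. ∎

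## 4. The convergence theorem

Write $X_c=N+cM$. Consider two hypotheses on a field with linear part $N$:

- **(T)** The field is tangent.
- **(I)** The field is formally integrable, and the type is not $(2)$ or $(2,2)$.

**Proposition 5.** *Let $k\in\{2,3\}$, and let the holomorphic field $X$ satisfy (T) or (I). Then there are convergent $\Phi=\mathrm{id}+O(2)$, $U$ and $c$ such that*
$$U\,\Phi^*X=X_c,\qquad U(0)=1,\quad c(0)=0,\quad M^kc=0.$$
*If $k=3$, one can take $U=1$.*

Put $|c|_\rho=\sum_d d^2\|c_d\|\rho^d$. Below, $A\lesssim B$ means $A\le Cm^\nu B$ with constants $C,\nu$ depending only on $N$. By (1), for $1/2\le\rho\le1$, differentiating a polynomial of degree $O(m)$ increases its norm by a factor $\lesssim1$.

### 4.1. One step

**Lemma 6.** *There is $\varepsilon>0$, depending only on $N$, with the following property. Let $m\ge1$, and let $W=X_c+O(m+1)$ satisfy (T) or (I), where $\deg c<m$, $c(0)=0$ and $M^kc=0$. Let $R$ be the part of $W$ of degrees $m+1,\dots,2m$.*

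*Then there are a field $Y$ with terms of degrees $m+1,\dots,2m$, and functions $\tau,\gamma$ with terms of degrees $m,\dots,2m-1$, such that $M^k\gamma=0$ and*
$$W':=(1+\tau)(\exp Y)^*W=X_{c+\gamma}+O(2m+1).$$
*The field $W'$ satisfies the same hypothesis as $W$, and $\tau=0$ if $k=3$. If $1/2\le\rho\le1$ and $|c|_\rho\le\varepsilon$, then*
$$\|Y\|_\rho+\|\tau\|_\rho+\|\gamma\|_\rho\lesssim\|R\|_\rho .$$

*Proof.* For any $Y,\tau$ of the stated orders,
$$W'=X_c+R-[X_c,Y]+\tau X_c+O(2m+1). \tag{5}$$
The construction is formal. The assumptions on $\rho$ and $|c|_\rho$ are used only for the estimates.

*Step 1: solving modulo $\mathcal T$.* We have
$$[X_c,Y]=[N,Y]+c[M,Y]-Y(c)M.$$
So $\operatorname{ad}X_c$ induces the operator $N+cM$ on $\prod\mathcal Q_d$. Apply Lemma 1 to this operator and to the class of $R$. Truncate the resulting $\varphi$ and $\kappa$ at degree $2m$, and let $Y_1$ and $K$ be their representatives orthogonal to $\mathcal T$. Then $[M,K]=0$, and
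$$R-[X_c,Y_1]=K+T+O(2m+1),$$
where $T\in\mathcal T$ has terms of degrees $m+1,\dots,2m$. The norms of $Y_1,K,T$ are $\lesssim\|R\|_\rho$.

*Step 2: solving inside $\mathcal T$.* By Lemma 4(3) and $N=X_c-cM$, we can write
$$T=\alpha X_c+\beta H+\eta M.$$
Here $\alpha,\beta,\eta$ are polynomials of order at least $m$, degree at most $3m$, and norm $\lesssim\|R\|_\rho$. The commutation relations give
$$[X_c,H]=-2X_c+(4c-Hc)M,\qquad[X_c,M]=H-(Mc)M.$$
Hence, for $Y_2=uX_c+vH+zM$,
$$\begin{aligned}T-[X_c,Y_2]+\tau X_c={}&(\alpha+2v-X_cu+\tau)\,X_c+(\beta-X_cv-z)\,H\\&+\big(\eta-X_cz+(Mc)z+(Hc-4c)v\big)\,M.\end{aligned}\tag{6}$$
Put $z=\beta-X_cv$. The coefficient of $H$ then vanishes, and the coefficient of $M$ becomes $\eta'+Lv$. Here $\eta'=\eta-X_c\beta+(Mc)\beta$ and
$$\begin{aligned}L&=X_c^2-(Mc)X_c+(Hc-4c)\\&=N^2+c(NM+MN)+c^2M^2+(Nc)M-(Mc)N+(Hc-4c).\end{aligned}$$

Thus $L$ has the form required in Lemma 1 with exponent $2$. By the Leibniz rule, the composition $LX_c$ has that form with exponent $3$. In both cases the coefficients $b_i$ are fixed polynomials, without constant term, in $c$ and its derivatives of order at most $2$ along $N,H,M$. We can therefore choose $\varepsilon\le1$ so that $|c|_\rho\le\varepsilon$ implies $\sum\|b_i\|_\rho\le\delta$ for each of $N+cM$, $L$ and $LX_c$. Now apply Lemma 1:

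- If $k=2$, write $\eta'=L\varphi+\gamma$, and take $u=0$, $v=-\varphi$, $\tau=-\alpha-2v$.
- If $k=3$, write $\eta'-\frac12L\alpha=LX_c\varphi+\gamma$, and take $u=-2\varphi$, $v=\frac12(X_cu-\alpha)$, $\tau=0$.

In both cases (6) equals $\gamma M$, with $M^k\gamma=0$.

All the functions just constructed have order at least $m$, and none of the operators used lowers the order. We may therefore truncate these functions at degree $2m-1$, and $Y_2$ at degree $2m$, changing (6) only by $O(2m+1)$. The truncations have norm $\lesssim\|R\|_\rho$. With $Y=Y_1+Y_2$, equation (5) becomes
$$W'=X_{c+\gamma}+K+O(2m+1).$$

*Step 3: $K=0$.* Under (T), the class of $R$ is zero, so $Y_1=K=0$ and $Y\in\mathcal T$. Since $\mathcal T$ is both a module and a Lie algebra, $W'=(1+\tau)e^{\operatorname{ad}Y}W$ is tangent.

Under (I), the field $W'$ is again formally integrable. Suppose $K\neq0$, and let $K_d$ be its lowest term. Let $p$ be a homogeneous invariant, so that $X_{c+\gamma}p=0$. If $K_dp\ne0$, it is the lowest term of $W'p$, and so it lies in $\operatorname{im}N$ by Lemma 2. On the other hand,
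$$M(K_dp)=[M,K_d]p+K_d(Mp)=0.$$
This contradicts (3). So $K_d$ kills all invariants, and $K_d\in\mathcal T$ by Lemma 4(2). But $K_d$ is orthogonal to $\mathcal T$, a contradiction. ∎

### 4.2. Proof of Proposition 5

Start with $W_1=X$ and $c_1=0$, and apply Lemma 6 for $m=1,2,4,\dots$. In this subsection the subscript $m$ labels the step. We obtain holomorphic germs $W_m=X_{c_m}+O(m+1)$ and corrections $Y_m,\tau_m,\gamma_m$.

Let $m_0$ be a large power of $2$, to be chosen depending only on $N$, and put $A=\|N\|+1$. On reaching step $m_0$, rescale by a homothety so that $W_{m_0}$ is holomorphic and bounded by $A$ on the unit ball, and $|c_{m_0}|_1\le\varepsilon/2$. Homotheties preserve $N,H,M$ and both hypotheses. Continue the iteration with the rescaled field, and set $\rho_{m_0}=1$.

We show inductively that $W_m$ is holomorphic on a ball $B(\rho_m)$ with
$$\tfrac12\le\rho_m\le1,\qquad\sup_{B(\rho_m)}|W_m|\le2A,\qquad|c_m|_{\rho_m}\le\varepsilon. \tag{7}$$
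Assume (7). Cauchy's estimate and (2) give $\|R\|_{\rho_m}\lesssim1$. By Lemma 6, there is $\nu$ depending only on $N$ such that
$$\|Y_m\|_\rho+\sum_i\|\partial_iY_m\|_\rho+\|\tau_m\|_\rho+|\gamma_m|_\rho\le m^\nu\qquad\text{for }\rho=\rho_m.$$
Every series on the left has order at least $m$. At the radius $\rho'=\rho_m\,m^{-(\nu+2)/m}$, the left side is therefore at most $m^{-2}$.

Put $\rho_{2m}=\rho'-m^{-2}$. The time-one map $\exp Y_m$ sends $B(\rho_{2m})$ into $B(\rho')$. By Gronwall's inequality, the inverse of its differential has norm at most $e^{1/m^2}$. Hence
$$\sup_{B(\rho_{2m})}|W_{2m}|\le e^{2/m^2}\sup_{B(\rho_m)}|W_m|,\qquad|c_{2m}|_{\rho_{2m}}\le|c_m|_{\rho_m}+m^{-2}.$$
The sums of $m^{-2}$ and of $(\log m)/m$ over the powers of $2$ converge. So (7) holds at every step if $m_0$ is large enough.

Define $\Phi_{m_0}=\mathrm{id}$, $U_{m_0}=1$, and
$$\Phi_{2m}=\Phi_m\circ\exp Y_m,\qquad U_{2m}=(1+\tau_m)\,(U_m\circ\exp Y_m).$$
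Then $W_m=U_m\Phi_m^*W_{m_0}$. The sequences $\Phi_m,U_m,c_m$ are uniformly bounded on $B(1/2)$, and each of their Taylor coefficients is eventually constant. They therefore converge to holomorphic limits, which satisfy $U\Phi^*W_{m_0}=X_c$ and $M^kc=0$. Undoing the homothety and composing with the finitely many initial steps completes the proof. ∎

### 4.3. Proof of Theorem C and of Theorem A in case (c)

Both normal forms are given by Proposition 5 with $k=3$. It remains to prove analytic integrability in case (c).

Let $p\in\ker N$ be homogeneous. The series $X_cp=cMp$ has order greater than $\deg p$. Apply Lemma 1 with $\rho$ small to get
$$X_cp=X_c\varphi+\kappa,\qquad M\kappa=0,$$
where $\varphi$ converges and has order greater than $\deg p$. Since $X_c$ is formally integrable and $X_c(p-\varphi)=\kappa$, Lemma 2 and (3) force $\kappa=0$. Thus $p-\varphi$ is a convergent first integral with lowest term $p$. ∎

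## 5. Proof of Theorem B

Call $f$ *admissible* if it is an invariant with $f(0)=0$, and $f=0$ when some block has even size.

**Sufficiency.** We show that $X_f$ is integrable for admissible $f$. This is clear for $f=0$. Otherwise all blocks have odd size, so all eigenvalues of $H$ on polynomials are even.

Let $p$ be homogeneous with $Np=0$ and $Hp=2lp$; such polynomials span $\ker N$. Then $NM^ip=i(2l+1-i)M^{i-1}p$ and $M^{2l+1}p=0$. Therefore
$$F=\sum_{j=0}^lb_jf^jM^{2j}p,\qquad b_0=1,\quad b_j=-\frac{b_{j-1}}{2j(2l+1-2j)},\tag{8}$$
is a first integral of $X_f$ with lowest term $p$.

**Necessity** rests on the following lemma.

**Lemma 7.** *Assume the type is as in Theorem B. Let $e$ be a homogeneous polynomial of positive degree such that $M^2e=0$, and such that $e\,Mp\in\operatorname{im}N$ for all polynomials $p\in\ker N$. Then $e$ is admissible.*

*Proof.* By Lemma 4(4), a generic orbit is closed and isomorphic to $G/\Gamma$. Restriction to this orbit is an equivariant surjection from the polynomials onto $\mathbb C[G]^\Gamma$. By complete reducibility, it is also surjective on the kernels of $N$. So the restriction of $e$, which we still call $e$, satisfies $eMp\in\operatorname{im}N$ for every $p\in\mathbb C[G]^\Gamma$ with $Np=0$.

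Write elements of $G$ as matrices with rows $(x_1,x_2)$ and $(y_1,y_2)$. On $G$ we have
$$x_1y_2-x_2y_1=1,\qquad N=\sum y_i\partial_{x_i},\qquad M=\sum x_i\partial_{y_i},\qquad\ker M=\mathbb C[x_1,x_2].$$
Since $\ker M^2=\ker M\oplus N\ker M$, we can write $e=e_0(x)+Ne_1(x)$ with $e_1(0)=0$.

Let $\equiv$ denote congruence modulo $\operatorname{im}N$. This relation is preserved by multiplication by $y_1$. If $\psi(x)$ is homogeneous of degree $j$, then $N(x_1\psi)=(j+1)y_1\psi+\partial_2\psi$, where $\partial_2=\partial_{x_2}$. Thus
$$y_1\psi\equiv-\frac{\partial_2\psi}{j+1}. \tag{9}$$

Take $p=y_1^2$, which is $\Gamma$-invariant. The condition $eMp\equiv0$ splits according to the eigenvalues of $H$. Consider the component in which $e_0$ has degree $j\geq0$ and $e_1$ has degree $j+2$. By (9),
$$\tfrac12eMp\equiv e_0x_1y_1-e_1y_1^2\equiv-\frac{x_1\partial_2e_0}{j+2}-\frac{\partial_2^2e_1}{(j+2)(j+3)}.$$
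By (3), it follows that
$$(j+3)x_1\partial_2e_0+\partial_2^2e_1=0.$$

Right multiplication by $G$ commutes with $N$ and $M$, so this identity holds in every unimodular linear coordinate system $(x_1,x_2)$. Setting $x_1=0$ shows that $e_1$ vanishes on the line $x_1=0$. That line is arbitrary, so $e_1=0$. Then $\partial_2e_0=0$ in every such coordinate system, and $e_0$ is constant.

Summing over the components, we find $e=e_0+Ne_1$ with $e_0$ constant and $e_1$ linear. If $\Gamma=\{\pm1\}$, then $e$ is even, so $e=e_0$. If $\Gamma$ is trivial, we may also take $p=y_1$, which gives
$$0\equiv ex_1\equiv e_0x_1+\tfrac12\partial_2e_1$$
in every unimodular coordinate system. By (3), $e=0$.

So the original polynomial is constant on generic orbits, hence an invariant, and it vanishes if $\Gamma$ is trivial. ∎

Now let $X$ be formally integrable. By Proposition 5 with $k=2$, it is analytically conjugate to $X_c/g$, where $g(0)=1$ and $M^2c=0$. The field $X_c$ is formally integrable.

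We show by induction on the degree that $c$ is admissible. Write $c=f+e+O(d+1)$, where $f$ is admissible of degree less than $d$ and $e$ is homogeneous of degree $d$. For $F$ as in (8),
$$X_cF=(c-f)MF=eMp+\text{higher terms}.$$
By Lemma 2, $eMp\in\operatorname{im}N$. By Lemma 7, $e$ is admissible.

Finally, Lemma 1 gives a convergent decomposition $g=a+X_c\varphi$ with $Ma=0$, and Lemma 3 conjugates $X_c/g$ to $X_c/a$. ∎

## 6. The two remaining cases of Theorem A

In this section, $\|\cdot\|$ denotes the norm $\sum|g_\alpha|\rho^{|\alpha|}$ for a small $\rho>0$, unless other radii are specified.

### Type $(2)$

There are formal first integrals $\hat y=y+O(2)$ and $\hat\lambda=\lambda+O(2)$. In the formal coordinates $(x,\hat y,\hat\lambda)$ we have $X=X(x)\,\partial_x$. So the convergent function $X(x)=y+O(2)$ divides all components of $X$ formally, and hence analytically by Weierstrass division. The quotient is a nonsingular field. Straightening it gives
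$$X=(y+f(x,y,\lambda))\,\partial_x,\qquad f=O(2).$$
In particular, $X$ is analytically integrable.

For a series $s=O(2)$, write $s=r(x,\lambda)+y\psi$, and put $\varphi=\int_0^x\psi\,dx$. Then $\|r\|,\|\varphi\|\le\|s\|$ and $\|\psi\|\le\|s\|/\rho$. The map $(x+\varphi,y,\lambda)$ conjugates $(y+r)\partial_x$ to $X$ exactly when
$$s=f(x+\varphi,y,\lambda)-r\psi.$$
On the set $\{s=O(2),\ \|s\|\le\rho/8\}$, the right side has norm at most $\rho/64+O(\rho^2)$ and Lipschitz constant at most $1/4+O(\rho)$. For small $\rho$ it has a fixed point. This proves (a).

### Type $(2,2)$

Classically, $\ker N=\mathbb C[y_1,y_2,\lambda,q]$ with $q=x_1y_2-x_2y_1$. Write $\partial_i=\partial_{x_i}$, and for a function $Q$ put
$$Z_Q=-(\partial_2Q)\partial_1+(\partial_1Q)\partial_2.$$
If $X=N+O(2)$ kills $y$, $\lambda$ and $Q=q+O(3)$, then
$$X=Z_Q/g,\qquad g(0)=1, \tag{10}$$
because $\partial_1Q$ and $\partial_2Q$ are coprime. This holds both formally and analytically.

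**Convergent first integrals.** We use the following theorem of Malgrange [M].

> Let $\omega_1,\dots,\omega_p$ be germs of holomorphic $1$-forms whose exterior product vanishes only in codimension at least $2$. Suppose $\omega_i=\sum_j\hat g_{ij}\,d\hat F_j$ with formal series and $\det\hat g(0)\ne0$. Then there is such a representation with convergent series.

Let $\hat F=(\hat y_1,\hat y_2,\hat\lambda,\hat Q)$ be $n-1$ formal first integrals with lowest terms $y_1,y_2,\lambda,q$. Apply (10) in the coordinates $(x,\hat y,\hat\lambda)$. By coprimality, the forms $d\hat F_j$ are a basis of the module of formal $1$-forms annihilating $X$.

By flatness of completion, this module is the completion of the corresponding analytic module. So there are convergent forms $\omega_i=\sum\hat g_{ij}\,d\hat F_j$ with $\hat g(0)=I$. Their exterior product has linear part
$$\pm\,dy_1\wedge dy_2\wedge d\lambda\wedge(y_2\,dx_1-y_1\,dx_2),$$
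so its zero set has codimension at least $2$.

Malgrange's theorem gives convergent first integrals $F_j$, which we take to vanish at $0$. After a constant linear change of the $F_j$, we have $dF=(I+O(1))\,d\hat F$. The first $n-2$ functions therefore have linear parts $y,\lambda$, and we take them as the coordinates $y,\lambda$. The last one has no linear part, and its quadratic part is $q$ plus a polynomial in $(y,\lambda)$. Subtracting that polynomial gives a convergent first integral $Q=q+P$ with $P=O(3)$. Thus $X$ is analytically integrable.

**Normalizing $Q$.** For $s=O(3)$, split the monomials to write $s=h(x,\lambda)+y_1s_1+y_2s_2$, with $s_2$ independent of $y_1$. Put $\varphi=(-s_2,s_1)$. Then $Q(x+\varphi,y,\lambda)=q+h$ exactly when
$$s=P(x+\varphi,y,\lambda).$$
On the set $\{s=O(3),\ \|s\|\le\rho^2\}$, the right side has norm $O(\rho^3)$ and Lipschitz constant $O(\rho)$, so it has a fixed point. We may thus assume $Q=q+h(x,\lambda)$. By (10), $X=Z/g$ with $Z=Z_Q$.

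**Normalizing $g$.** For a series $\psi(x,t,\lambda)$, write $\langle\psi\rangle=\psi(x,Q,\lambda)$. Put
$$\mathcal E=x_1\partial_1+x_2\partial_2,\qquad J=(1+\mathcal E)^{-1},\qquad b=t-h+\mathcal Eh.$$
Using $ZQ=0$ and $\mathcal EQ=\langle b\rangle$, direct differentiation gives
$$y_i\langle\psi\rangle=Z\langle x_iJ\psi\rangle+\langle A_i\psi\rangle\qquad(i=1,2), \tag{11}$$
where
$$A_1\psi=h_{x_2}\psi-b\,\partial_2J\psi,\qquad A_2\psi=-h_{x_1}\psi+b\,\partial_1J\psi.$$

Use the radius $\rho$ for $x,\lambda$ and the radius $\rho^2$ for $t$. Then $\|x_iJ\|\le\rho$ and $\|\partial_iJ\|\le1/\rho$, so $\|A_i\|\le2\rho$ for small $\rho$. Since $Zy_i=0$, iterating (11) gives
$$y^\alpha\langle\psi\rangle=Z\varphi_\alpha+\langle A_1^{\alpha_1}A_2^{\alpha_2}\psi\rangle,\qquad|\varphi_\alpha|\le|\alpha|(2\rho)^{|\alpha|}\|\psi\|,$$
on the neighbourhood where all coordinates have modulus less than $\rho$ and $|Q|<\rho^2$.

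Expand $g=\sum y^\alpha g_\alpha(x,\lambda)$. We have $\|g_\alpha\|\le C^{|\alpha|+1}$ with $C$ independent of small $\rho$. If $2\rho C<1$, we can sum the identities for $\psi=g_\alpha$. This gives $g=Z\varphi+a$, where $\varphi$ converges and $a$ is a convergent function of $(x,Q,\lambda)$. Since $M$ kills $x$, $Q$ and $\lambda$, we have $Ma=0$. Lemma 3 now proves (b), and completes the proof of Theorem A. ∎

## 7. Consequences and a counterexample

**The plane.** For $n=2$, Theorem C applies to every $X=N+O(2)$ and gives
$$\dot x=y,\qquad\dot y=s_0(x)+s_1(x)y+s_2(x)y^2.$$
Take $\phi=x+O(2)$ with $\phi''+s_2\phi'=0$. The change $(x,y)\mapsto(\phi(x),\phi'(x)y)$ removes $s_2$. In the resulting system, replacing $y$ by $y-\int_0^xs_1$ gives the Takens form. This recovers the convergence theorem of [SZ1].

**Dimension three.** *If $n=3$, $N$ is a single block, and $X$ has one holomorphic first integral with a nondegenerate critical point at $0$, then $X$ is analytically equivalent to $N+cM$ with $M^3c=0$.*

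Indeed, the quadratic part of the first integral lies in $\ker N$, so it equals $\alpha\Delta+\beta x_2^2$ with $\alpha\ne0$. A linear change $x_0\mapsto x_0+\theta x_2$, which preserves $N$, removes $\beta$. By the Morse lemma we may then assume that the first integral is $\Delta$. So $X$ is tangent by Lemma 4(2), and Theorem C applies.

**Integrable fields outside the class of [SV].** Let $N$ be a single block of size $n\ge4$. The field $(1+x_0)N$ is integrable, but it is not formally conjugate to any $N+fM$ with $f$ an invariant vanishing at $0$.

To see this, note that there are no linear invariants, so $N+fM$ has no quadratic part. A conjugacy would therefore give $x_0N=[N,Y]$ for a quadratic field $Y$. By complete reducibility we may take $Y=\alpha N+\beta H+\eta M$ with linear coefficients. Then
$$x_0N=(N\alpha-2\beta)N+(N\beta+\eta)H+(N\eta)M.$$
By Lemma 4(1), $x_0=N\alpha-2\beta$ and $N^2\beta=0$. On linear forms, $\ker N^2\subset\operatorname{im}N$. So $x_0\in\operatorname{im}N$, which is false.

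Finally, formal integrability in Theorem A cannot be weakened to formal tangency.

**Proposition 8.** *There is a polynomial field of type $(2)$ on $\mathbb C^4$ that is formally conjugate to a polynomial tangent field, but is not analytically conjugate to any tangent field.*

*Proof.* Use coordinates $(x,y,\mu,\lambda)$, and put
$$h=y^2-\mu x^2,\qquad Z=y\partial_x+\mu x\partial_y+\mu h\,(x\partial_x+y\partial_y),\qquad X=Z+\mu y\,\partial_\lambda.$$
The field $Z$ is tangent, and $Zh=2\mu h^2$. Let $D=h+2h^2\partial_h$. For series $\alpha,\beta$ in $(\mu,h)$,
$$Z(x\alpha+y\beta)=\mu x(D\alpha+\beta)+y(\alpha+\mu D\beta).$$
Take
$$\alpha=\sum_{j\ge0}\mu^{j+1}D^{2j}1=\sum_{j\ge0}(4j-1)!!\,\mu^{j+1}h^{2j},\qquad\hat f=x\alpha-yD\alpha.$$
Then $Z\hat f=\mu y$, and restriction to $y=0$ shows that $\hat f$ diverges. In the formal coordinates $(x,y,\mu,\lambda')$, with $\lambda'=\lambda-\hat f$, the field $X$ becomes $Z$.

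Every formal first integral $F$ of $Z$ depends only on $(\mu,\lambda')$. Suppose not, and let $F_j$ be its nonzero part of lowest positive degree in $(x,y)$. Over an algebraic closure of the fraction field of $\mathbb C[[\mu,\lambda']]$, the operator $N+\mu M$ is semisimple, and its kernel is spanned by the powers of $h$. So $F_j=\kappa h^{j/2}$ with $\kappa\ne0$. In degree $j+2$ we then get
$$(N+\mu M)F_{j+2}=-j\mu\kappa h^{j/2+1}.$$
This is impossible, because the kernel and image of a semisimple operator meet only in $0$.

If $X$ were analytically conjugate to a tangent field, it would have two convergent first integrals with independent differentials at $0$. One of them would be $\Theta(\mu,\lambda-\hat f)$ with $\partial_2\Theta(0)\ne0$. Restriction to $x=y=0$ shows that $\Theta$ converges. The implicit function theorem then makes $\hat f$ convergent, a contradiction. ∎
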